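\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\gext}{\gamma_{\mathrm{ext}}}
\newcommand{\grec}{\gamma_{\mathrm{rec}}}

\begin{document}
\title{The principal spectral gap for spatial birth--death processes in large habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the relaxation rate of a spatial population conditioned on
survival. The population lives on the torus $(\Z/L\Z)^d$, $d\ge2$, with
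monotone finite-range dynamics and a fixed capacity per site. It is able to
invade empty habitat and may be subject to a strong Allee effect. For the two
leading eigenvalues of the negative generator killed at extinction, we prove
\[
\lim_{L\to\infty}\bigl(\operatorname{Re}\rho_2(L)-\rho_1(L)\bigr)
=\min\{\gext,\grec\}>0 .
\]
Here $\gext$ is the decay rate of the lifetime of a finite population on
$\Z^d$ that dies out, and $\grec$ is the rate at which a fully occupied
lattice approaches equilibrium. The theorem covers the contact process at
every supercritical infection rate, and lattices of Allee birth--death
processes coupled by migration. Neither reversibility nor a Gaussian
approximation is used. The proof expresses the trace of the killed semigroup
through the fixed points of a random monotone map, and shows that the second
eigenvalue is governed by the probability of a second nonzero fixed point.
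\end{abstract}

\tableofcontents

\section{Introduction}

A finite population subject to demographic noise has two basic time scales:
the time it takes to die out, and the time over which surviving populations
forget their initial state. Both are encoded in the generator killed at
extinction. If $\rho_1,\rho_2,\dots$ are the eigenvalues of its negative,
ordered by real part, then $1/\rho_1$ is the mean extinction time under the
quasi-stationary distribution. The \emph{principal spectral gap}
$\operatorname{Re}\rho_2-\rho_1$ is the asymptotic rate of convergence of the
$Q$-process, that is, of the population conditioned never to die out. We
refer to \cite{MV} for this background.

For a well-mixed population of one type, the large-population limit of the
gap is known. Chazottes, Collet and M\'el\'eard \cite{CCM23} treat logistic
dynamics, where it is the smaller of two rates, attached to the origin and to
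the stable equilibrium. Zhou \cite{Zhou} treats a strong Allee effect, where
the unstable threshold supplies a third rate. Both arguments use the
self-adjointness of a one-dimensional chain and oscillator approximations near
deterministic equilibria.

Many populations are large because their habitat is large, while each
individual interacts with only a few others. Such a process is not reversible,
it has no deterministic limit, and the dimension of its state space grows with
the habitat. We ask whether its gap stays positive and, if so, what determines
it.

We prove that the gap converges to the minimum of two rates defined on the
infinite lattice. One belongs to small populations on their way to extinction,
and the other to the established population. The local population sizes stay
fixed, and for the contact process the result holds arbitrarily close to the
critical point.

\subsection{Model and assumptions}

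Fix $d\ge2$ and $q\ge1$. A configuration assigns a number of individuals in
$\{0,\dots,q\}$ to each site of $\Z^d$ or of $\mathbb T_L=(\Z/L\Z)^d$. We write
$\zero$ for the empty configuration, $\one$ for the \emph{full} one (value $q$
everywhere), and $\mathbf e$ for a single individual at the origin. The number
of occupied sites of $\xi$ is $|\xi|$.

The dynamics is specified by finitely many maps on configurations, each with a
positive rate. Each map reads and changes only a finite set of sites, its
support. Every translate of every map is applied at the times of an
independent Poisson process with the given rate. We call these events
\emph{marks}, and write $\Phi_{s,t}$ for the random map that they generate
between times $s$ and $t$. A \emph{trajectory} is a path $t\mapsto\Phi_{s,t}(\eta)$.

\begin{enumerate}
\item[(A1)] Every map preserves the coordinatewise order and fixes $\zero$.
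\item[(A2)] One of the maps removes an individual from the origin, if there is
one. For each neighbor $y$ of the origin, some composition of translated maps,
all supported in $\{0,y\}$, makes both sites full whenever the origin is
occupied.
\end{enumerate}

The last assumption says that a piece of established population invades its
surroundings and becomes indistinguishable there from a population started
full. Let $R\ge5$ and $\ell$ be integers, with $\ell$ larger than the diameters
of the supports, and let $t_0>0$. Write $\Phi^-$ and $\Phi^+$ for the evolutions
in which all sites outside $[-R\ell,R\ell]^d$ are held empty and full,
respectively. Then $\Phi^-\le\Phi\le\Phi^+$. Let $\sigma$ equal
$\Phi^-_{0,t_0}(\one)$ on $[0,\ell)^d$ and vanish elsewhere, and set
\[
G:=\bigl\{\sigma\ne\zero,\ \ \Phi^-_{t_0,t}(\sigma)=\Phi^+_{t_0,t}(\one)
\text{ on }[-4\ell,4\ell]^d\text{ for all }t\in[2t_0,3t_0]\bigr\}.
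\]
\begin{enumerate}
\item[(A3)] For some $R,\ell,t_0$, we have $\PP(G)>1-\varepsilon_0(d,R)$.
\end{enumerate}
The constant $\varepsilon_0(d,R)>0$ is fixed in Subsection~\ref{sec:blocks}
and does not depend on the model. Since (A3) concerns a finite space-time
region, it persists under small changes of the rates.

\subsection{Main results}

On $\Z^d$, let $\tau$ be the extinction time of the process started from
$\mathbf e$. Let $\bar n(t):=\EE\,\Phi_{0,t}(\one)(0)$, which decreases to a limit
$\bar n(\infty)$. Define the two local rates by
\begin{equation}\label{eq:rates}
\gext:=-\lim_{t\to\infty}\frac{\ln\PP(t<\tau<\infty)}t,\qquad
\grec:=-\lim_{t\to\infty}\frac{\ln(\bar n(t)-\bar n(\infty))}t,
\end{equation}
and set $\gamma_*:=\min\{\gext,\grec\}$.

On $\mathbb T_L$, the nonzero configurations form an irreducible class by (A2).
We list the eigenvalues of the negative killed generator, with algebraic
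multiplicity, so that
$0<\rho_1(L)<\operatorname{Re}\rho_2(L)\le\operatorname{Re}\rho_3(L)\le\cdots$.

\begin{mainthm}[Limit of the principal spectral gap]\label{thm:main}
Let $d\ge2$ and assume {\rm(A1)--(A3)}. Then both limits in
\eqref{eq:rates} exist and lie in $(0,\infty)$, and
\[
\lim_{L\to\infty}\bigl(\operatorname{Re}\rho_2(L)-\rho_1(L)\bigr)
=\min\{\gext,\grec\}.
\]
Moreover, $e^{-CL^d}\le\rho_1(L)\le e^{-cL^d}$ for some $c,C>0$ and all large $L$.
\end{mainthm}

Thus the spectral relaxation time of the $Q$-process tends to $1/\gamma_*$,
while the extinction time is exponential in the volume.

Our first application is the contact process. Here $q=1$, and each individual
dies at rate $1$ and gives birth onto each neighboring site at rate $\lambda$.
Let $\lambda_c$ be its critical value on $\Z^d$.

\begin{maincor}[The whole supercritical phase]\label{cor:contact}
For every $d\ge2$ and $\lambda>\lambda_c$, the principal spectral gap of the
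contact process on $\mathbb T_L$ converges to
\[
-\lim_{t\to\infty}t^{-1}\ln\PP(t<\tau<\infty)\in(0,\infty).
\]
\end{maincor}

The second is the spatial version of the model in \cite{Zhou}. Let
$\widetilde\lambda,\widetilde\mu$ be positive increasing $C^1$ functions.
Suppose that $V(u)=u(\widetilde\lambda(u)-\widetilde\mu(u))$ is negative on
$(0,x_1)\cup(x_2,\infty)$ and positive on $(x_1,x_2)$, with $V'(x_2)<0$. A site
with $n$ individuals has birth rate $n\widetilde\lambda(n/K)$ and death rate
$n\widetilde\mu(n/K)$. Each individual migrates to each neighboring site at
rate $\mathsf m>0$. The capacity is $q=\lfloor x_3K\rfloor$ for a fixed
$x_3>x_2$, and individuals arriving at a full site are lost. We assume that
deterministic invasion is possible:
\begin{enumerate}
\item[(I)] For some finitely supported initial datum with values in $[0,x_2)$,
the solution of $\dot u_x=V(u_x)+\mathsf m\sum_{y\sim x}(u_y-u_x)$ on $\Z^d$
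tends to $x_2$ at every site.
\end{enumerate}
An explicit sufficient condition is given in \eqref{eq:explicit}.

\begin{maincor}[Strong Allee effect with migration]\label{cor:allee}
Let $d\ge2$ and assume {\rm(I)}. For every sufficiently large fixed $K$, all
conclusions of Theorem~\ref{thm:main} hold for this model.
\end{maincor}

\subsection{Relation to earlier results and proof strategy}

The closest results are the gap limits in \cite{CCM23,Zhou}; see also
\cite{HYZ} for the extinction time in the well-mixed Allee model. For a fixed
number of types and logistic dynamics, \cite{CCM19} gives a lower bound of
order $1/\ln K$ on the gap. For the supercritical contact process, the
infinite-volume theory is due to Durrett and Griffeath \cite{DG} and
Bezuidenhout and Grimmett \cite{BG}, and exponentially long survival in large
boxes is studied in \cite{Mountford}; see \cite[Part~I]{Liggett}. To our
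knowledge, the limit of the killed spectral gap has not been identified for
that process. Lubetzky and Sly \cite{LS} prove convergence of the gap on
growing tori for high-temperature Ising dynamics, which is reversible and has
no absorbing state.

For a monotone ergodic chain, it is classical that the gap is the decay rate
of the probability that the extreme trajectories have not met. Conditioning on
survival need not preserve monotonicity, so this argument is unavailable.
There is also no variational principle, and an approximate eigenvector of a
non-normal matrix need not indicate a nearby eigenvalue.

We work instead with $(\operatorname{tr}P^n)^2-\operatorname{tr}P^{2n}$, where
$P$ is the killed kernel over a period of length about $L^{3/2}$. Traces count
the fixed points of the random map. The contribution of the first fixed point
cancels in this difference, up to an error that requires a collapse of the
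whole population. What remains is the contribution of additional fixed points.
They arise either from a small population that stays small, or from a defect
that persists inside an established population. These two mechanisms give
$\gext$ and $\grec$.

Several ingredients are borrowed. The cancellation is an inclusion--exclusion
in the spirit of the cluster method of Goulden and Jackson \cite{GJ}. We also
use the comparison with oriented percolation \cite{Durrett84,LSS}, Tim\'ar's
cycle-space argument for the connectivity of boundaries \cite{Timar}, and the
one-site interpolation of path coupling \cite{BD}.

Section~\ref{sec:trace} reduces the theorem to three propositions.
Section~\ref{sec:local} contains the local estimates, and
Section~\ref{sec:proof} completes the proof. The corollaries are proved in
Section~\ref{sec:examples}, and a percolation estimate in
Appendix~\ref{app}.

Constants $c,C>0$ may depend on the model but not on $L$. We often use finite
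speed of propagation: for $D\ge Ct$, the states of a site during $[0,t]$ are
determined by the initial states and marks within distance $D$, except with
probability $e^{-cD}$.

\section{Trace formulation and block structure}\label{sec:trace}

\subsection{Fixed points of random monotone maps}

Let $\mathcal S$ be a finite partially ordered set with least element $\zero$
and greatest element $\one$. Let $(\omega_i)$ be independent and identically
distributed, and let $\varphi_i=\varphi(\omega_i)$ be order-preserving maps of
$\mathcal S$ that fix $\zero$. We call the indices \emph{periods}. Let $P$ be the
transition matrix restricted to $\mathcal S\setminus\{\zero\}$, and let
$\mathcal N_n$ be the number of nonzero fixed points of
$\varphi_n\circ\cdots\circ\varphi_1$. Then
\[
\operatorname{tr}P^n=\EE\mathcal N_n=Z_n+Y_n,\qquad
Z_n:=\PP(\mathcal N_n\ge1),\quad Y_n:=\EE(\mathcal N_n-1)_+ .
\]
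If $\lambda_j$ are the eigenvalues of $P$, then
\begin{equation}\label{eq:Dn}
\mathcal D_n:=(\operatorname{tr}P^n)^2-\operatorname{tr}P^{2n}
=2\sum_{i<j}(\lambda_i\lambda_j)^n .
\end{equation}

An interval of periods $[i,j]$ is \emph{killing} if
$\varphi_j\circ\cdots\circ\varphi_i(\one)=\zero$. Suppose that a fixed rule
declares period $i$ \emph{irregular} on the basis of
$(\omega_{i-1},\omega_i,\omega_{i+1})$. Assume that, for every sequence of
values, each killing interval contains an irregular period.

\begin{lemma}[Trace comparison]\label{lem:trace}
Let $0<w\le1$ and $\delta\le w^{23}$. Suppose that a period is irregular with
probability at most $\delta$, and that
$\PP(\zero\ne\varphi_1(\eta)\ne\varphi_1(\one))\le w$ for all $\eta$. Then, for
$n\ge7$, we have $Z_n\ge1-n\delta$, $Y_n\le|\mathcal S|^2w^n$, and
\[
\bigl|\mathcal D_n-2Z_nY_n-Y_n^2\bigr|\le100^n\delta w^{n-23}+|\mathcal S|^2w^{2n}.
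\]
\end{lemma}

\begin{proof}
If $\mathcal N_n\ge2$, some trajectory is nonzero and different from the one
started at $\one$ after each of the $n$ periods. The Markov property gives
$\PP(\mathcal N_n\ge2)\le|\mathcal S|w^n$, and hence the bound on $Y_n$.

Arrange the periods on a circle and repeat them periodically. The iterates of
$\one$ decrease to the greatest fixed point. Thus $\mathcal N_n\ge1$ exactly when
the periodic sequence has no killing interval, and so $Z_n\ge1-n\delta$. It
remains to prove
\begin{equation}\label{eq:ZZ}
|Z_n^2-Z_{2n}|\le100^n\delta w^{n-23}.
\end{equation}

The number $Z_n^2$ refers to two circles of $n$ periods, and $Z_{2n}$ to one
circle of $2n$ periods. Both arrangements are double covers of the set of
\emph{positions} $\Z/n\Z$. In either one, let $\mathcal C$ be the event that the
projections of the minimal killing intervals cover all positions.

Outside $\mathcal C$, all minimal killing intervals have length less than $n$.
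The indicator that there is no minimal killing interval of such length is
\[
\sum_{\mathcal I}(-1)^{|\mathcal I|}\,
\mathbf 1\{\text{every member of $\mathcal I$ is a minimal killing interval}\},
\]
where $\mathcal I$ runs over families of intervals of length less than $n$.
Consider the families for which a given position is the first one missed by
their projection. Over the remaining positions, both covers consist of two
disjoint paths of independent periods. These families therefore contribute the
same expectation in the two arrangements. The families that miss no position
contribute at most $4^n\mathbf 1_{\mathcal C}$ in absolute value, because at most
one minimal killing interval starts at each period. Since
$2(1+4^n)20^n\le100^n$ for $n\ge7$, it suffices to show that
$\PP(\mathcal C)\le20^n\delta w^{n-23}$ in each arrangement.

On $\mathcal C$, choose a minimal covering subfamily $I_1,\dots,I_k$. Label the
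positions so that the intervals start at $1=a_1<\dots<a_k<a_{k+1}:=n+1$. By
minimality, $I_j$ covers $a_j,\dots,a_{j+1}-1$, and each position lies in the
projections of at most two intervals. If $v$ positions carry an irregular
period, it follows that $v\ge k/2$. Select $v'=\lceil v/5\rceil\ge1$ irregular
periods whose positions have mutual distance at least $3$.

Start one trajectory from $\one$ at the beginning of $I_j$ and another one a
period later. Since $I_j$ is minimal killing, the first dies exactly in the
last period of $I_j$, and the second survives that period. Hence, at each
position $i$ with $a_j<i<a_{j+1}-1$, the corresponding map satisfies
$\zero\ne\varphi(\eta)\ne\varphi(\one)$. Here $\eta$ is determined by periods
over the positions $a_j,\dots,i-1$. There are at least $n-2k\ge n-20v'$ such
constraints.

Fix the labeling, the first periods of the intervals, and the selected
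periods. There are at most $n9^n\le20^n$ choices. The selected irregularity
events are independent and involve $3v'$ positions. Condition on the periods
over those positions, and reveal the others in increasing order of position.
Each remaining constraint has conditional probability at most $w$. A given
choice thus has probability at most
$\delta^{v'}w^{n-23v'}\le\delta w^{n-23}$. This proves \eqref{eq:ZZ}.
\end{proof}

\subsection{The block process and three propositions}\label{sec:blocks}

Rescale time so that $t_0=1$. Divide $\Z/L\Z$ into $N=\lfloor L/\ell\rfloor$
intervals with lengths in $[\ell,2\ell)$. Their products are \emph{boxes},
indexed by $z\in(\Z/N\Z)^d$. We use partitions of the same kind on $\Z^d$.
Integer times are called \emph{layers}, and an \emph{$r$-cube} is a cube of
$r^d$ box indices.

Let $\sigma_{z,n}$ and $G_{z,n}$ be $\sigma$ and $G$, translated in space to the
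lowest corner of box $z$ and in time by $n-1$. A trajectory $\xi$ is
\emph{charged} at $(z,n)$ if $\xi_n\ge\sigma_{z,n}$. A trajectory equal to $\one$
at time $n-1$ is charged everywhere in layer $n$.

The \emph{parents} of $(z,n)$ are the sites $(z',n-1)$ with $|z-z'|_\infty\le1$.
Call $(z,n)$ \emph{open} if $\sigma_{z,n}\ne\zero$ and $G$ holds at all its
parents. Monotonicity gives the following implication:
\begin{equation}\label{eq:prop}
\begin{gathered}
\text{if $(z,n)$ is open and $\xi$ is charged at one of its parents, then}\\
\xi_t=\Phi_{n-1,t}(\one)\text{ on box $z$ for }n\le t\le n+1.
\end{gathered}
\end{equation}
In that case $\xi$ is charged at $(z,n)$, and box $z$ is nonempty at time $n$.
We say that a site is \emph{reached} from a set if it is joined to that set by
a parent-to-child path whose sites after the first are open.

Openness of $(z,n)$ depends on the marks in $[n-2,n+1]$ within a number of
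boxes bounded in terms of $R$. By \cite{LSS}, a field with a given finite range
of dependence dominates a Bernoulli field of any prescribed density $p<1$,
provided its marginals are close enough to $1$. We choose
$\varepsilon_0(d,R)$ accordingly. The finitely many requirements on $p$ below
depend only on $d$. Put $a:=5d$.

\begin{lemma}\label{lem:growth}
For every $\alpha>0$, the following holds for a Bernoulli field on
$\Z^d\times\Z$ with $p$ close enough to $1$. If $B$ is a subset of an $r$-cube
$Q$ and $n\ge ar$, then $B$ reaches at least $\frac45r^d$ sites of $Q$ after $n$
layers, except with probability $\alpha^{|B|}$.
\end{lemma}

The proof is in Appendix~\ref{app}. The lemma applies on the torus when
$r\le N/(5a)$ and $n\le2ar$, since paths cannot wrap around.

A set is \emph{dense} in an $r$-cube if it contains at least a quarter of it.
Layer $j$ is \emph{$r$-regular} if, for every $r$-cube $Q$, every dense subset
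of $Q$ in layer $j$ reaches $\frac45$ of $Q$ in each of the layers
$j+ar,\dots,j+2ar$. This event depends on the marks in $[j-1,j+2ar+1]$. A union
bound with $\alpha$ small gives
\begin{equation}\label{eq:regular}
\PP(\text{layer $j$ is not $r$-regular})\le N^de^{-r^d}.
\end{equation}
A set containing $\frac45$ of a cube is dense in its translates by at most
$r/2$ along an axis. Iterating, we obtain the following fact for $r\ge2$.
\begin{enumerate}
\item[(S)] Suppose that the layers $j,\dots,j'$ are $r$-regular, and that a set
in layer $j$ is dense in $Q$. Then it reaches $\frac45$ of $Q$ in every layer of
$[j+ar,j']$, and $\frac45$ of every $r$-cube in every layer of $[j+CL,j']$.
\end{enumerate}

We apply Lemma~\ref{lem:trace} with
\[
T:=\lfloor L^{0.9}\rfloor\lfloor L^{0.6}\rfloor,\qquad
\varphi_i:=\Phi_{(i-1)T,iT}.
\]
Period $i$ is irregular if some layer in $((i-1)T,iT]$ is not
$\lfloor N/(5a)\rfloor$-regular. If none of the periods $i,\dots,j$ is irregular,
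then (S) and \eqref{eq:prop} give, for large $L$,
\begin{equation}\label{eq:alive}
|\varphi_j\circ\cdots\circ\varphi_i(\one)|\ge2.
\end{equation}
By \eqref{eq:regular}, we may take $\delta=e^{-c_0L^d}$ for some $c_0>0$.

Once the rates in \eqref{eq:rates} are known to exist, the theorem reduces to
the next three statements. Each holds for fixed $\varepsilon>0$ and all
sufficiently large $L$.

\begin{proposition}\label{prop:w}
For every $\eta$,
$\PP(\zero\ne\Phi_{0,T}(\eta)\ne\Phi_{0,T}(\one))\le e^{-(\gamma_*-\varepsilon)T}$.
\end{proposition}

\begin{proposition}\label{prop:ext}
If $L^d\le nT\le L^{d+1}$, then $Y_n\ge e^{-(\gext+\varepsilon)nT}$.
\end{proposition}

\begin{proposition}\label{prop:rec}
If $L^d\le nT\le L^{d+1}$, then $Y_n\ge e^{-(\grec+\varepsilon)nT}$.
\end{proposition}

\section{Local estimates}\label{sec:local}

\subsection{Inserting marks}\label{sec:insert}

The \emph{word} of a time interval on $\mathbb T_L$ is the ordered list of maps
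applied during it. It determines the evolution across that interval.

\begin{lemma}\label{lem:insert}
Let $1\le t\le L^{d+1}$ and $1\le k\le L^dt$. Suppose that, on an event
$\mathcal A$, the word of $[0,t]$ can be turned into a member of a set
$\mathcal B$ by inserting at most $k$ letters. Then the word belongs to
$\mathcal B$ with probability at least $L^{-Ck}(\PP(\mathcal A)-e^{-cL^dt})$.
\end{lemma}

\begin{proof}
Let $\Lambda\asymp L^d$ be the total rate. A word with $j$ letters has
probability $e^{-\Lambda t}t^j/j!$ times the product of their rates. Words with
more than $2\Lambda t$ letters have total probability at most $e^{-cL^dt}$. For
the others, each insertion multiplies the probability by at least $L^{-C}$, and
each resulting word has at most $L^{Ck}$ preimages.
\end{proof}

For an ordered pair $\xi^-\le\xi^+$, assumption (A2) provides two operations.
Each acts only on a given lattice path and uses $O(1)$ letters per site.
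\begin{enumerate}
\item[(E1)] If the path starts at a site occupied in $\xi^-$, both
configurations can be given any common values on it. Fill the path, and then
remove individuals.
\item[(E2)] If the path starts at a site where $\xi^-<\xi^+$, the pair can be
given the values $(0,q)$ along it. Remove individuals until $\xi^-$ just
vanishes on the path, and then fill.
\end{enumerate}

A \emph{carrier} consists of two neighboring sites where the pair has the
values $(0,q)$ and $(q,q)$. Fix a cube of sites $U$, much larger than the
supports of the maps. With $O(1)$ letters, a carrier in $U$ can be moved
anywhere in $U$ while the other sites of $U$ receive prescribed common values.
Indeed, use (E2) along a path avoiding the $(q,q)$ site, and then (E1) on $U$
minus the new $(0,q)$ site; two such moves suffice. This uses $d\ge2$. By
repetition, a carrier can be moved a distance $D$ with $O(D)$ letters.

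\subsection{The established population}

On $\Z^d$, let $\bar\xi_t:=\lim_{u\to-\infty}\Phi_{u,t}(\one)$ be the maximal
stationary trajectory, and put
\[
b(t):=\PP\bigl(\Phi_{0,t}(\one)(0)\ne\bar\xi_t(0)\bigr).
\]
The function $b$ is nonincreasing, and
$b(t)\le\bar n(t)-\bar n(\infty)\le qb(t)$. By (A2),
$\PP(\bar\xi_0(0)=0)>0$. Requiring that no mark touch the origin gives
$b(t)\ge ce^{-Ct}$.

In this subsection $s$ is a large integer, and
\[
s^{1.1}\le L\le s^{10},\qquad r=\lfloor s^{2/3}\rfloor,\qquad
h=\lfloor s^{0.95}\rfloor,\qquad m=s^{0.15}.
\]
On $\mathbb T_L$, write $\chi_t:=\Phi_{0,t}(\one)$. A trajectory defined from time
$-ar$ is \emph{established} if its charged set in layer $-ar$ is dense in every
$r$-cube. Its initial state may depend on the marks.

The next lemma shows that discrepancies must pass through a bottleneck. Its
error term is much smaller than $b(s)$, so it remains useful on the rare event
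that a discrepancy persists.

\begin{lemma}[Bottleneck]\label{lem:neck}
Outside an event of probability $Ce^{-s^{1.02}}$, the following holds for every
established trajectory $\xi$. Each of the intervals $(h,2h]$ and $(2h,3h]$
contains an integer $u$ such that $\xi_u$ and $\chi_u$ differ at no more than
$m$ sites. Moreover, outside an event of probability $e^{-ch}$, every
established trajectory satisfies $\xi_h=\chi_h$.
\end{lemma}

\begin{proof}
Let $A$ be a set in layer $-ar$ that is dense in every $r$-cube. A block site
in the layers $0,\dots,3h$ is \emph{dry} if it is not reached from $A$. All
other sites of $(\Z/N\Z)^d\times\Z$ are \emph{wet}. Two sites are adjacent if
their $\ell^\infty$ distance is $1$. Let $X$ be the union of the dry components
that meet both layer $1$ and layer $h$. Let $\Gamma$ be the set of sites of $X$
adjacent to its complement.

\emph{Bad sites.} Call a site \emph{bad} if it is a dry site of layer $0$ or a
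closed site of a later layer. For every set $B$,
\begin{equation}\label{eq:bad}
\PP(\text{for some $A$, all sites of $B$ are bad})\le\alpha_1^{|B|},
\end{equation}
where $\alpha_1\to0$ as $p\to1$. The event is decreasing, so it suffices to
treat the Bernoulli field and a set $B$ in layer $0$. Cover that layer by
$r$-cubes, colored with $C(d)$ colors so that cubes of equal color are more
than $4ar$ apart. One color covers at least $|B|/C(d)$ sites of $B$. In a cube
$Q$ of that color meeting $B$, at least half of $B\cap Q$ is open, except with
probability $(2\sqrt{1-p})^{|B\cap Q|}$. By Lemma~\ref{lem:growth} in reversed
time, these open sites are joined by open paths to $\frac45$ of $Q$ in layer
$-ar$, except with probability $\alpha^{|B\cap Q|/2}$. They are then joined to
every admissible $A$. The cubes are independent, and \eqref{eq:bad} follows.

\emph{Many sites of $\Gamma$ are bad.} For a vector $y$, put
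$f(y):=\#\{v\in X:v-y\notin X\}$. Since $X$ is finite, $f(-y)=f(y)$ and
$f(y+y')\le f(y)+f(y')$. If $y\in\{-1,0,1\}^d\times\{1\}$, each site counted by
$f(y)$ is dry and has a wet parent, so it is bad. Every adjacency step is such
a vector, its negative, or a difference of two of them. Hence at least
$|\Gamma|/(2\cdot3^{d+1})$ sites of $\Gamma$ are bad.

\emph{The components of $\Gamma$ are large.} Group the boundary edges of $X$
into classes, by linking two edges when they lie in a common triangle. The
endpoints in $X$ of one class form a connected set. Suppose that this set has
fewer than $h/10$ sites. The class then lifts to $\Z^{d+1}$, where it meets
every triangle in an even number of edges. Triangles generate all cycles, so
the class is the edge boundary of a set contained in its bounding box. Each
edge of the class has an endpoint in this set. However, from either endpoint
one can move $h/3$ layers without crossing the boundary of $X$: from the dry
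endpoint within its component, and from the wet endpoint along wet sites. This
is a contradiction.

There are therefore at most $C(d)^j$ possibilities for $\Gamma$ with
$|\Gamma|=j$, because choosing one site in each component costs at most
$(4hN^d)^{10j/h}\le2^j$. By \eqref{eq:bad}, for $p$ close to $1$,
\begin{equation}\label{eq:contour}
\PP(|\Gamma|=j\text{ for some }A)\le e^{-j}.
\end{equation}

\emph{Conclusion.} Take for $A$ the charged set of $\xi$. By \eqref{eq:prop},
$\xi=\chi$ on box $z$ during $[n,n+1]$ whenever $(z,n)$ is wet and
$1\le n\le3h$. A discrepancy can be traced back to time $0$ through
discrepancies, with jumps shorter than $\ell$. At an integer time $u\in[h,3h]$,
all discrepancies therefore lie in the boxes of the slice $X_u$. A nonempty $X$
has $|\Gamma|\ge h/10$, which proves the last assertion.

Now suppose that $|\Gamma|\le s^{1.02}$. Each of the two intervals contains a
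layer $u$ with $k:=|\Gamma_u|\le2s^{0.07}$. Every line in the time direction that
meets $X$ also meets $\Gamma$, so $|X_u|\le s^{1.02}<N$. Thus no spatial
coordinate line is contained in $X_u$, and each one that meets $X_u$ also meets
$\Gamma_u$. The Loomis--Whitney inequality gives
$|X_u|\le k^{d/(d-1)}\le4s^{0.14}$. These boxes contain at most $m$ sites.
\end{proof}

Let $\eta^j$ denote $\eta$ with the value at the origin replaced by $j$. We use
two events.
\begin{itemize}
\item $H$: some established trajectory has $\xi_s\ne\chi_s$.
\item $E$: for some integer $u\in(2h,3h]$ and some $\eta$ differing from
$\chi_u$ at no more than $m$ sites, $\Phi_{u,s}(\eta^0)\ne\Phi_{u,s}(\eta^q)$.
\end{itemize}
They depend on the marks in $[-ar-1,s]$ and in $[0,s]$, respectively.

\begin{lemma}\label{lem:EH}
For large $s$,
\[
\PP(E)\ge\frac{b(s)}{2L^d},\qquad
\PP(H)\le e^{s^{0.2}}b(s-3h),\qquad b(h)\le e^{-ch}.
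\]
\end{lemma}

\begin{proof}
On $H$, take a bottleneck time $u\in(2h,3h]$ and change $\xi_u$ into $\chi_u$
one site at a time. One of these changes affects the state at time $s$, so a
translate of $E$ occurs. Hence
\begin{equation}\label{eq:HE}
\PP(H)\le L^d\PP(E)+Ce^{-s^{1.02}}.
\end{equation}

On $E$, append at most $q(m+1)$ removals to the word of $[0,u]$, emptying the
origin and the sites where $\eta\ne\chi_u$. For the new word,
$\chi_u\le\eta^0$, and so $\chi_s\ne\Phi_{u,s}(\one)$. By finite speed of
propagation, this last event has probability at most
$L^d(b(s-3h)+e^{-cL})$. Apply Lemma~\ref{lem:insert} conditionally on the marks
after $u$, and sum over $u$. Together with \eqref{eq:HE} and $b(s)\ge ce^{-Cs}$,
this proves the bound on $\PP(H)$.

On $\Z^d$, the trajectory $\bar\xi$ is charged at every site that has an
infinite open backward path. Apply (P1) of Appendix~\ref{app} on disjoint
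lines. It shows that the charged set is dense in a given $r$-cube, except with
probability $e^{-r^d}$. Lift the boxes of the torus to $\Z^d$, and use the same
marks in both spaces within distance $L/3$ of the origin. Start a torus
trajectory at time $-ar$, equal to $\bar\xi$ within distance $L/4$ and full
elsewhere. Outside an event of probability $e^{-s^{1.05}}$, it is established,
and the two comparisons with the full initial state agree at the origin up to
time $s$. Thus $b(s)\le\PP(H)+e^{-s^{1.05}}$, and \eqref{eq:HE} gives the bound
on $\PP(E)$. The same coupling and the last assertion of Lemma~\ref{lem:neck}
bound $b(h)$.
\end{proof}

We next join many occurrences of $E$. The discrepancy is stored in a carrier
while the surrounding population is prepared for the next time window.

\begin{lemma}[Gluing]\label{lem:glue}
For large $s$, $n\ge3$ and $t=ns\le L^{d+1}$,
\begin{align}
\PP\bigl(\Phi_{0,t}(\one^0)\ne\Phi_{0,t}(\one)\bigr)
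&\ge\bigl(b(s)e^{-s^{0.96}}\bigr)^n,\label{eq:open}\\
\PP(\Phi_{0,t}\text{ has at least two nonzero fixed points})
&\ge L^{-CL}\bigl(b(s)e^{-s^{0.96}}\bigr)^n.\label{eq:closed}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega_1,\dots,\omega_n$ be independent sets of marks on $[0,s]$, indexed
cyclically. Call $(\omega_{j-1},\omega_j)$ \emph{compatible} if the following
hold whenever a spatial translate of $\omega_{j-1}$ is placed on $[-s,0]$ and
$\omega_j$ on $[0,s]$.
\begin{itemize}
\item All layers in $(-s,s/2]$ are $r$-regular.
\item The first conclusion of Lemma~\ref{lem:neck} holds.
\item Some translate of $U$ within distance $Cs^{0.1}$ of the origin is touched
by at most $Ch$ marks during $[0,3h]$.
\end{itemize}
For the third condition, consider $\lfloor s^{0.1}\rfloor$ disjoint translates
and use the Poisson tail for their total number of marks. Together with
\eqref{eq:regular}, this shows that compatibility fails with probability at
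most $e^{-s^{1.01}}$. Since $\PP(E)\ge e^{-Cs}$, the event that all $\omega_j$
belong to $E$ and all pairs are compatible has probability at least
\[
\PP(E)^n-ne^{-s^{1.01}}\PP(E)^{n-2}\ge\tfrac12\PP(E)^n.
\]
We work on this event.

For each $\omega_j$, choose $u$ and $\eta$ as in $E$ by a fixed rule. Call
$(\Phi_{u,s}(\eta^0),\Phi_{u,s}(\eta^q))$ its \emph{output}, and choose a site
$y_j$ where the two components differ. Concatenate the windows, translating
window $j$ by $y_1+\dots+y_{j-1}$. Each translation depends only on earlier
windows, so the concatenation has the law of the marks on $[0,t]$.

We insert letters in window $j$ so that it maps the output of window $j-1$ to
its own output. Use the coordinates of window $j$, and let
$\zeta^-\le\zeta^+$ be the continuation of the preceding output under the
unmodified marks.

The trajectory $\zeta^-$ is established. Indeed, by (S), the full trajectory of
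the preceding window is charged on $\frac45$ of every $r$-cube at that window's
time $u$. Changing $m+1$ sites leaves a dense set, and (S) applies again. The
same argument shows that $\zeta^-_0$, and $\chi_v$ for integers $v\in[h,3h]$,
occupy $\frac45$ of the boxes of every $r$-cube. Hence each use of (E1) below can
start from an occupied site within distance $Cr$, along a path avoiding the
sites that we need to keep. Write $\xi^\pm$ for the modified pair.
\begin{enumerate}
\item At time $0$, build a carrier at a discrepancy by (E2) and (E1), and move
it to the translate of $U$ given by compatibility. Give both configurations
the value of $\zeta^+$ at every other site that was altered. For $j\ge2$ there
is a discrepancy at the origin, so this takes $O(r)$ letters. For $j=1$ it
takes $O(L)$.
\item Whenever an original mark is about to touch the carrier, first move the
carrier off its support within that cube, restoring the values of $\zeta^+$
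elsewhere in the cube. Away from the carrier, this preserves
$\zeta^-\le\xi^-\le\xi^+=\zeta^+\le\chi$.
\item At a bottleneck time of $\zeta^-$ in $(h,2h]$, use (E1) at no more than
$m$ sites to make $\xi^\pm=\chi$ away from the carrier. Continue as in Step~2,
with $\chi$ in place of $\zeta^+$.
\item At time $u$, use (E1) to replace $\chi_u$ by $\eta$. Move the carrier
until its $(0,q)$ site is the origin, restoring $\eta$ on the way. Lower its
other site to the value of $\eta$. The pair is now $(\eta^0,\eta^q)$, and no
more letters are inserted.
\end{enumerate}

In total, $O(n(h+mr)+L)=O(ns^{0.95}+L)$ letters are inserted. The two components
of the output of window $n$ are distinct and nonzero, and the new word fixes
both. Lemmas~\ref{lem:insert} and~\ref{lem:EH} give \eqref{eq:closed}.

For \eqref{eq:open}, start the first window from $(\one^0,\one)$. This pair
differs at the origin and equals $\chi_0$ elsewhere, so the $O(L)$ letters are
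not needed.
\end{proof}

\begin{lemma}\label{lem:grec}
The limit $\grec$ exists and lies in $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $\beta(t)=-t^{-1}\ln b(t)$, which is bounded for $t\ge1$. Take $L=s^{10}$
and $t\le2s^4$. On $\Z^d$, the event $\{\bar\xi_0\le\one^0\}$ has positive
probability and is independent of later marks. The left side of
\eqref{eq:open} is therefore at most $CL^d(b(t)+e^{-cL})$. Using monotonicity
of $b$ for times that are not multiples of $s$, we obtain
\[
\beta(t)\le\beta(s)+Cs^{-0.04},\qquad s^2\le t\le s^4.
\]
Every integer $t\ge s^2$ can be reached from $s$ by finitely many such steps,
and the errors sum to $O(s^{-0.04})$. Thus
$\limsup_t\beta(t)\le\beta(s)+Cs^{-0.04}$ for all large integers $s$, so $\beta$
converges. Its limit is positive by the last bound in Lemma~\ref{lem:EH}.
\end{proof}

\subsection{Small populations and their growth}

For a constant $M$, call $\xi$ \emph{small} if $1\le|\xi|\le M$ and \emph{large}
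if $|\xi|>M$. From a large configuration we run a \emph{launch}, with a
parameter $r_0$, as follows.

At time $1$, look for an $r_0$-cube $Q_0$ whose boxes are full together with
their $R\ell$-neighborhood. The launch fails if there is none. Otherwise all of
$Q_0$ is charged at time $2$. Choose nested cubes $Q_j$ of side $r_j=2^jr_0$.
Stage $j\ge1$ lasts $ar_j$ layers. It fails unless, at its end, $\frac45$ of
the boxes of $Q_j$ are charged and nonempty. On $\Z^d$, the stages continue
until one fails. On $\mathbb T_L$, we set $s=\lfloor L^{0.9}\rfloor$, truncate
$r_j$ at $r=\lfloor s^{2/3}\rfloor$, and declare \emph{success} when the stage
with side $r$ is passed. The duration $\theta$ of a launch is a stopping time.

\begin{lemma}\label{lem:launch}
For every $\kappa>0$, there are $r_0$ and $M$ such that
$\EE[e^{3\kappa\theta};\text{failure}]\le\frac14$ from every large
configuration, on $\Z^d$ and on all large tori.
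\end{lemma}

\begin{proof}
The layers from $3$ onward depend only on marks after time $1$. By
Lemma~\ref{lem:growth} and a union bound over subsets of $Q_{j-1}$, the first
failure occurs in stage $j$ with probability at most $e^{-r_{j-1}^d}$. In that
case $\theta\le Cr_{j-1}$. Since $d\ge2$, these stages contribute at most
$\frac18$ for large $r_0$.

By (A2), each occupied site produces a suitable $Q_0$ with probability at
least $c(r_0)$, through the marks in a bounded neighborhood. Well-separated
sites do so independently. The initial step therefore fails with probability
at most $e^{-c'(r_0)M}$, and we take $M$ large.
\end{proof}

On $\Z^d$, let $g(t)$ be the probability that $\Phi_{0,t}(\mathbf e)$ consists of
exactly one individual.

\begin{lemma}\label{lem:gext}
The limit $\gext$ exists and lies in $(0,\infty)$. Moreover,
$g(t)\le e^{-\gext t}$ and $t^{-1}\ln g(t)\to-\gext$.
\end{lemma}

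\begin{proof}
We have $g(t+u)\ge g(t)g(u)$ and $g(t)\ge e^{-Ct}$. Hence $-t^{-1}\ln g(t)$
converges to its infimum $\gamma<\infty$. One map can only empty a
configuration with boundedly many occupied sites, and such a configuration is
reduced to one individual in unit time with probability at least $c$. Thus
\begin{equation}\label{eq:gtau}
c\,g(t)\le\PP(t<\tau<\infty)\le C\int_t^\infty g(u+1)\,du.
\end{equation}

Every nonzero configuration becomes large in unit time with probability at
least $c$. Alternate such attempts with launches. On $\{\tau<\infty\}$ they all
fail. Each attempt leads to a launch that never fails with probability bounded
below, and failed launches have durations with a uniformly bounded exponential
moment. So $\PP(t<\tau<\infty)$ decays exponentially. By \eqref{eq:gtau},
$\gamma>0$, and then $\gext=\gamma$.
\end{proof}

\begin{lemma}\label{lem:small}
Fix $\kappa<\gext$, $M$ and $t_1$. There is $t_2$ such that, for all large $L$,
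every small $\eta$ on $\mathbb T_L$ has an integer $t_\eta\in[t_1,t_2]$ with
\[
\sum_{t=t_\eta}^{2t_\eta}e^{\kappa t}\,\PP(\Phi_{0,t}(\eta)\text{ is small})\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
On $\Z^d$, a configuration whose support has diameter at most $D$ can be
produced from one individual in unit time, with probability at least $c(D)$.
Starting from it, the process is therefore small at time $t$ with probability
at most $C(D,M)g(t+2)\le C(D,M)e^{-\gext t}$. Choose an integer $t(D)\ge t_1$ with
\[
M\,C(D,M)\sum_{t\ge t(D)}e^{-(\gext-\kappa)t}\le\tfrac18.
\]
Consider at most $M$ such groups, at mutual distances greater than $D'$, on a
large torus. Up to time $2t(D)$ they evolve as separate populations on $\Z^d$,
except with a probability that tends to $0$ as $D'\to\infty$. Choose
$D'=D'(D)>2D$ so that this exception contributes at most $\frac18$ to the sum in
the lemma, with $t_\eta=t(D)$. If the union of the groups is small, then one of
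them is small. The lemma follows for these configurations.

Set $D_0=1$ and $D_{j+1}=D'(D_j)$. For any small $\eta$, one of the first $M^2$
intervals $(D_j,D_{j+1}]$ contains no distance between occupied sites. Then
$\eta$ splits into groups of the required kind with $D=D_j$.
\end{proof}

\section{Proof of the spectral-gap limit}\label{sec:proof}

\subsection{Lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
Fix $0<\kappa<\gamma_*$, and choose $r_0,M$ by Lemma~\ref{lem:launch}. Let
$\mathcal W_t$ be the event $\{\zero\ne\Phi_{0,t}(\eta)\ne\Phi_{0,t}(\one)\}$,
taken to be certain for $t\le0$. Define
\[
\Theta:=\max_\eta\ \max_{t\in\Z,\ t\le T}e^{\kappa t}\,\PP_\eta(\mathcal W_t).
\]
We show that $\Theta\le e^{CL}$. This suffices, since $L=o(T)$.

\emph{A successful launch.} Take $s=\lfloor L^{0.9}\rfloor$. By
Lemmas~\ref{lem:EH} and~\ref{lem:grec}, $\PP(H)\le e^{-\kappa(s+ar+1)}$ for large
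$L$. Suppose that a launch from $\eta$ succeeds. By (S), the charged set is
dense in every $r$-cube from some time $C_1L$ onward, as long as the layers
remain $r$-regular. Divide that time range into intervals of length $s+ar+1$.
On $\mathcal W_t$, a time translate of $H$ occurs in each interval that ends
before $t$, and these events are independent.

The case in which all layers in $[1,t-C_1L]$ are $r$-regular thus has
probability at most $e^{CL-\kappa t}$. Otherwise, let $u$ be the first layer
that is not. Use the translates of $H$ before time $u-1$, the bound
\eqref{eq:regular} for layer $u$, and the Markov property at time
$u+2ar+1$. These involve disjoint sets of marks, so this case has probability
at most
\[
e^{CL-\kappa u}\cdot N^de^{-r^d}\cdot\Theta e^{-\kappa(t-u-2ar-1)}.
\]
Since $r^d\ge\frac12L^{1.2}$, summing over $u$ gives, for all $t\le T$,
\begin{equation}\label{eq:success}
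\PP_\eta(\text{success},\ \mathcal W_t)\le\bigl(e^{CL}+\Theta e^{-L^{1.1}}\bigr)e^{-\kappa t}.
\end{equation}

\emph{An arbitrary initial state.} If $\eta$ is small, first wait for the time
$t_\eta$ of Lemma~\ref{lem:small}, with $e^{-\kappa t_1}\le\frac18$. If it is
large, do not wait. Then run launches, one after another, until one succeeds
or the configuration is not large when the next one should begin. In the second
case, let $\vartheta$ be that time. Let $\mathcal R$ be the event that the second
case occurs and the configuration at $\vartheta$ is nonzero. We claim that
\begin{equation}\label{eq:return}
\EE_\eta[e^{\kappa\vartheta};\mathcal R]\le\tfrac12.
\end{equation}
For large $\eta$, Lemma~\ref{lem:launch} bounds the left side by
$\sum_{k\ge1}4^{-k}$. For small $\eta$, the event $\vartheta\le2t_\eta$
contributes at most $\frac14$ by Lemma~\ref{lem:small}. On its complement,
$e^{\kappa\vartheta}\le e^{-\kappa t_\eta}e^{3\kappa(\vartheta-t_\eta)}$, which
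contributes at most $\frac18\sum_{k\ge0}4^{-k}<\frac14$. This proves
\eqref{eq:return}.

If $\vartheta_k$ is the starting time of launch $k$, Lemma~\ref{lem:launch} also
gives $\sum_k\EE[e^{\kappa\vartheta_k};\text{launch $k$ is run}]\le2e^{\kappa t_2}$.
Apply the strong Markov property at $\vartheta$ and at each $\vartheta_k$,
replacing the upper trajectory by $\one$ at those times. By \eqref{eq:success}
and \eqref{eq:return},
\[
\Theta\le\tfrac12\Theta+2e^{\kappa t_2}\bigl(e^{CL}+\Theta e^{-L^{1.1}}\bigr).
\]
Hence $\Theta\le e^{C'L}$ for large $L$.
\end{proof}

Fix $0<\varepsilon<\gamma_*/4$ and put $w=e^{-(\gamma_*-\varepsilon)T}$. Since
$T=o(L^d)$, we have $\delta\le w^{23}$ for large $L$. Lemma~\ref{lem:trace} gives
$\limsup_n|\mathcal D_n|^{1/n}\le100w$ for each such $L$. By \eqref{eq:Dn}, this
limit superior equals $|\lambda_1\lambda_2|$, where $\lambda_j=e^{-T\rho_j(L)}$.
Letting $L\to\infty$ and then $\varepsilon\downarrow0$, we obtain
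\begin{equation}\label{eq:lower}
\liminf_{L\to\infty}\bigl(\rho_1(L)+\operatorname{Re}\rho_2(L)\bigr)\ge\gamma_*.
\end{equation}

\subsection{Upper bound and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
By Lemma~\ref{lem:gext}, choose $t_3$ with
$g(t_3)\ge2e^{-(\gext+\varepsilon/3)t_3}$. On a large torus, one individual leads
to exactly one individual after time $t_3$ with probability at least
$g(t_3)/2$. Repeat this event for most of a period. Then use (A2) to move the
individual to the origin and keep it there, at a cost $e^{-CL}$. It follows that
\[
\pi:=\PP(\varphi_1(\mathbf e)=\mathbf e)\ge e^{-(\gext+\varepsilon/2)T}.
\]
With probability at least $\pi^n-n\delta\pi^{n-3}\ge\pi^n/2$, all $n$ maps fix
$\mathbf e$ and no period of the circle is irregular. By \eqref{eq:alive}, the
greatest fixed point then has at least two occupied sites. It differs from
$\mathbf e$, so $\mathcal N_n\ge2$.
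\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Apply \eqref{eq:closed} with $t=nT$ and $s=\lfloor L^{0.9}\rfloor$, which divides
$T$. We have $b(s)=e^{-(\grec+o(1))s}$ by Lemma~\ref{lem:grec}, and
$L\ln L=o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rates exist and are positive and finite by Lemmas~\ref{lem:grec}
and~\ref{lem:gext}. Write $|\mathcal S|=e^{c_1L^d}$, where $c_1=\ln(q+1)$. Fix
\[
A>\max\{1,8c_1/\gamma_*\},\qquad
0<\varepsilon<\min\{\gamma_*/4,\ c_0/(4A)\}.
\]
Take $n=\lceil AL^d/T\rceil$, $t=nT\sim AL^d$, and
$w=e^{-(\gamma_*-\varepsilon)T}$. Propositions~\ref{prop:ext} and~\ref{prop:rec}
give $Y_n\ge e^{-(\gamma_*+\varepsilon)t}$. The two errors in
Lemma~\ref{lem:trace} satisfy
\[
\frac{100^n\delta w^{n-23}}{Y_n}\le e^{(-c_0+2\varepsilon A+o(1))L^d},\qquad
\frac{|\mathcal S|^2w^{2n}}{Y_n}\le e^{(2c_1-(\gamma_*-3\varepsilon)A+o(1))L^d}.
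\]
Both ratios tend to zero, and $Z_n\to1$. Therefore, for large $L$,
\[
e^{-(\gamma_*+\varepsilon)t}\le Y_n\le\mathcal D_n
\le|\mathcal S|^2e^{-(\rho_1(L)+\operatorname{Re}\rho_2(L))t}.
\]
Thus $\limsup_L(\rho_1+\operatorname{Re}\rho_2)\le\gamma_*+\varepsilon+2c_1/A$. Let
$\varepsilon\downarrow0$ and then $A\to\infty$. Together with \eqref{eq:lower},
this proves $\rho_1+\operatorname{Re}\rho_2\to\gamma_*$.

The irregularity events have a bounded range of dependence. By the Lov\'asz
local lemma, $n$ consecutive periods contain no irregular one with probability
at least $(1-2\delta)^n$. By \eqref{eq:alive}, $e^{-T\rho_1}\ge1-2\delta$, so
$\rho_1\le e^{-cL^d}$. This gives the limit of the gap. Finally, removals alone
empty the torus in unit time with probability at least $e^{-CL^d}$, so
$\rho_1\ge e^{-CL^d}$.
\end{proof}

\section{Examples and discussion}\label{sec:examples}

\subsection{The contact process}

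\begin{proof}[Proof of Corollary~\ref{cor:contact}]
The usual death marks and infection arrows satisfy (A1) and (A2). For
$\lambda>\lambda_c$ we use the following results from \cite{BG,DG,Durrett91};
see also \cite[Section~I.2]{Liggett}. The upper invariant measure is nontrivial
and ergodic under translations. A full cube survives with probability tending
to $1$ as its side grows. Finally, there is $v>0$ such that, almost surely on
survival, the process from a finite set agrees with the process from $\one$ on
$[-vt,vt]^d$ for all large $t$.

Set $t_0=6\ell/v$. By finite speed of propagation, we can fix $R$ so that the
boundary conditions in $G$ have no effect with probability tending to $1$ as
$\ell\to\infty$. For each fixed $k$, the configuration $\sigma$ contains a full
cube of side $k$ with probability tending to $1$. Choose such a cube using the
marks up to $t_0$. On its survival, the required agreement on
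$[-4\ell,4\ell]^d$ holds from time $2t_0$ onward, apart from a probability that
tends to $0$. Letting $\ell\to\infty$ and then $k\to\infty$ gives $\PP(G)\to1$,
which proves (A3).

By self-duality, $\bar n(t)-\bar n(\infty)=\PP(t<\tau<\infty)$. Hence
$\grec=\gext$.
\end{proof}

\subsection{Allee populations coupled by migration}

\begin{proof}[Proof of Corollary~\ref{cor:allee}]
For $1\le j\le q$, use maps that perform a birth, a death or a migration when
the site has at least $j$ individuals. Their rates are the increments of the
total rates between $j-1$ and $j$, which are positive. These maps satisfy (A1)
and (A2).

Choose $\epsilon\in(0,x_3-x_2)$ so that $V'\le-c_2<0$ on
$J=[x_2-\epsilon,x_2+\epsilon]$. Let $u^0$ be the datum in (I). There is $t_*$
with the following properties. At time $t_*$, the solution from $u^0$ strictly
exceeds every translate of $u^0$ by a vector in $\{-1,0,1\}^d$, on the support of
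that translate. During $[t_*,2t_*]$, both this solution and the solution from
the constant $x_3$ lie in the interior of $J$ at the origin.

These strict inequalities persist in a large fixed box, with boundary values
$0$ and $x_3$, respectively. In that box, Gronwall's inequality and Poisson
tail bounds show that the process divided by $K$ follows the differential
equation up to time $2t_*$, within any fixed error, except with probability
$e^{-cK}$; compare \cite[Chapter~11]{EK}. For the upper process, we first remove
the capacity bound, which can only increase it.

Set $\ell=\lfloor(\ln K)^2\rfloor$, $R=7$ and $t_0=20\ell t_*$. Apply these
estimates at all sites of $[-6\ell,6\ell]^d$ and all multiples of $t_*$ up to
$3t_0$. Outside an event of probability $e^{-cK}$, the configuration $\sigma$
dominates a translate of $Ku^0$, and the translates dominated by its evolution
spread by one site in each time $t_*$. Consequently, both
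$\xi^-_t=\Phi^-_{t_0,t}(\sigma)$ and $\xi^+_t=\Phi^+_{t_0,t}(\one)$ take values in
$KJ$ on $[-6\ell,6\ell]^d\times[\frac32t_0,3t_0]$.

For $|x|_\infty\le5\ell$ and these times, the function
$f_x(t)=\EE(\xi^+_t(x)-\xi^-_t(x))\in[0,q]$ satisfies
\[
\dot f_x\le-c_2f_x+\mathsf m\sum_{y\sim x}(f_y-f_x)+CKe^{-cK}.
\]
For small $c_3>0$, a supersolution is
\[
qe^{-c_2(t-3t_0/2)}+q\sum_{i=1}^d\sum_\pm e^{c_3(\pm x_i-5\ell)}+C'Ke^{-cK},
\]
where $x_i$ now denotes a coordinate of $x$. Hence $f_x(t)\le CKe^{-c\ell}$ for
$|x|_\infty\le4\ell+1$ and $t\in[2t_0,3t_0]$. A new discrepancy appears only
next to an existing one, at rate $O(K)$. It follows that
$\PP(G^c)\le CK^2\ell^{d+1}e^{-c\ell}\to0$, and (A3) holds for large $K$.
\end{proof}

Condition (I) holds whenever some $y\in(x_1,x_2)$ satisfies
\begin{equation}\label{eq:explicit}
V(u)-2d\,\mathsf m u+\mathsf m y>0\qquad\text{for }0\le u\le y.
\end{equation}
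Indeed, the datum equal to $y$ on two neighboring sites and zero elsewhere is
then a subsolution. Its solution increases to an equilibrium bounded by $x_2$.
By \eqref{eq:explicit}, a value of at least $y$ in this equilibrium passes from
each site to its neighbors. Since $y>x_1$, the equilibrium is identically
$x_2$. For the cubic drift $V(u)=u(u-x_1)(x_2-u)$, condition \eqref{eq:explicit}
holds with $y=x_2/2$ when $x_1\le\mathsf m$ and $\mathsf m$ is small enough.

\subsection{Further questions}

Theorem~\ref{thm:main} has no separate threshold term, unlike the formula in
\cite{Zhou}. At fixed $K$, a finite population that lingers near a critical
size is already accounted for in $\gext$. It would be interesting to determine
the limits of $\gext$ and $\grec$ as $K\to\infty$ in terms of the steady states
of the lattice equation.

The proof does not cover $d=1$. It needs a period $T$ with $L\ll T\ll L^d$, so
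that a population can cross the habitat within one period, while a total
collapse is much less likely than a defect lasting one period. It also leaves
open the case of populations that persist but cannot invade, for which (A3) is
not available.

\appendix
\section{Growth in oriented percolation}\label{app}

We use two classical contour estimates for Bernoulli oriented site percolation
on $\Z$ with steps $\pm1$; see \cite[Sections~10 and~11]{Durrett84}. For every
$\alpha>0$ and $p$ close enough to $1$:
\begin{enumerate}
\item[(P1)] A finite set $B$ of sites of equal parity starts no infinite open
path with probability at most $\alpha^{|B|}$.
\item[(P2)] The rightmost site reached after $n$ steps from the nonpositive
even sites is smaller than $n/2$ with probability at most $\alpha^n$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We prove the statement by induction on $d\ge1$, with $\frac45$ replaced by any
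$1-\epsilon<1$. Since $\alpha$ is arbitrary, it suffices to obtain a bound
$\alpha'^{|B|}$ with $\alpha'\to0$ as $p\to1$.

Let $d=1$. Keep the larger parity class of $B$, and use steps $\pm1$ for the
first $n-1$ layers. Except with probability $\alpha^{|B|/2}+2r\alpha^{n-1}$, some
site of this class survives, and its left and right edges move outward by at
least $(n-1)/2\ge r$. Crossing paths meet. In layer $n-1$, this site therefore
reaches every site within distance $1$ of $Q$ that is reached from the whole
parity class of $\Z$. By (P1) in reversed time, at most $\epsilon r/6$ sites of
the right parity in this range are missed, except with probability
$2^{r+2}\alpha^{\epsilon r/6}$. At most $\epsilon r/2$ sites of $Q$ are closed in
layer $n$, except with probability $2^r(1-p)^{\epsilon r/2}$. A last step in
$\{-1,0,1\}$ now reaches $(1-\epsilon)r$ sites of $Q$. Since $|B|\le r$, this
proves the case $d=1$.

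For $d\ge2$, spend $5(d-1)r$ layers moving within parallel hyperplanes. These
evolve independently. Let $k$ be the number of sections of $Q$ in which a
fraction $1-\epsilon$ is reached. By induction, these sections contain at least
half of $B$, except with probability $2^{|B|}\alpha^{|B|/2}$. In that case
$kr^{d-1}\ge|B|/2$, and all but $2\epsilon r^{d-1}$ of the perpendicular lines
through $Q$ contain at least $k/2$ reached sites.

Spend the remaining layers moving along these lines. They evolve
independently, and each fails to reach a fraction $1-\epsilon$ of its sites in
$Q$ with probability at most $\alpha^{k/2}$. More than $\epsilon r^{d-1}$ of them
fail with probability at most
\[
2^{r^{d-1}}\alpha^{\epsilon kr^{d-1}/2}\le(2\alpha^{\epsilon/2})^{|B|/2}.
\]
Otherwise a fraction $1-4\epsilon$ of $Q$ is reached. This completes the
induction.
\end{proof}

\end{document}
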